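\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Projections and Likelihood}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that the likelihood ideal of a hypersurface arrangement
presents the Rees algebra of its likelihood module. Both the likelihood ideal
and the Rees ideal are the kernel of one linear substitution, which projects
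the data onto the solutions of the critical equations. We also settle a
discrepancy between two definitions of the likelihood correspondence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note uses linear algebra to connect the critical points of likelihood
functions \cite{HKS, HS} with Rees algebras of modules \cite{EHU, SUV}.
An arrangement $\cA$ of hypersurfaces, defined over the polynomial ring $R$,
has a \emph{likelihood ideal} $I(\cA) \subset R[s]$, which describes the
critical points for all data vectors $s$ at once. It also has a
\emph{likelihood module} $M(\cA)$, whose relations come from logarithmic
derivations. We give a new proof of the main theorem of Kahle, K\"uhne,
M\"uhlherr, Sturmfels and Wiesmann \cite[Theorem~1.1]{KKMSW}.

\begin{theorem}\label{thm:main}
The likelihood module $M(\cA)$ has Rees algebra $R[s]/I(\cA)$.
\end{theorem}

Section~\ref{sec:projections} contains the definitions and the whole proof.
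The critical equations form a linear system $Ls = 0$. Inverting one square
submatrix of $L$ gives a projection $P$ onto its solutions, and we show that
both ideals consist of the polynomials $g$ with $g(x,Ps)=0$.

The argument in \cite{KKMSW} compares two saturations. It needs that the
likelihood correspondence is irreducible, that the Rees algebra is a domain,
and that the Rees ideal is a saturation, which is obtained from generic
freeness and localization as in \cite{Eis}. It also uses, without proof, a
saturation formula for $I(\cA)$. We need none of these facts. They follow from
our proof, along with a bound on the saturation exponent; see
Corollary~\ref{cor:prime}.

The closest earlier idea is due to Cohen, Denham, Falk and Varchenko. For
hyperplanes, they parametrize the critical locus linearly over the complement,
and they obtain its ideal by contracting the ideal of the critical equations
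\cite[Proposition~2.5 and Corollary~2.10]{CDFV}. The vector bundle of critical
points appears in \cite{HKS}. Eisenbud, Huneke and Ulrich \cite{EHU} study Rees
algebras as images in polynomial rings, and solving a linear system with a
generalized inverse is classical \cite{BG}. Our contribution is to let a single
substitution decide membership in both ideals.

Section~\ref{sec:branch} concerns the definition of $I(\cA)$. The source offers
two definitions and treats them as equivalent. One keeps the critical points
where the Jacobian has maximal rank \cite[Remark~2.10]{KKMSW}, and this is the
one used in Theorem~\ref{thm:main}. The other keeps those that map to smooth
points of the model \cite[Definition~2.3]{KKMSW}. They can differ, and with the
second definition the theorem is false in general (Example~\ref{ex:branch}).
We prove that it then holds exactly when the correspondence is irreducible
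(Theorem~\ref{thm:smooth}). Thus, for either definition, we cover every
arrangement for which the statement is true.

\section{Modules and projections}
\label{sec:projections}

Let $R = \CC[x_1,\dotsc,x_n]$, with field of fractions $K$. An
\emph{arrangement} $\cA$ is a list of nonconstant homogeneous polynomials
$f_1,\dotsc,f_m \in R$. As in \cite{KKMSW}, we take $m>n$. We write
$f = f_1 \cdots f_m$ and $s = (s_1,\dotsc,s_m)^T$. Let
$J = (\partial f_i/\partial x_j)$ be the $m \times n$ Jacobian matrix, and let
$r$ be its rank over $K$. We allow $r<n$, and the $f_i$ may have common
factors. The \emph{log-likelihood function} $\ell_\cA = \sum_i s_i \log f_i$
has the gradient
\[
\nabla \ell_\cA \,=\, Ls, \qquad \text{where} \quad
L \,=\, J^T \diag(f_1,\dotsc,f_m)^{-1} \,\in\, K^{n \times m}.
\]

\begin{definition}\label{def:correspondence}
For an open set $V \subset \CC^n$ on which $f$ has no zeros, put
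\[
Z(V) \,=\, \{\, (x,s) \in V \times \CC^m \,:\, L(x)\,s = 0 \,\}.
\]
Let $U$ be the set of points where $f \neq 0$ and $J$ has rank $r$. The
\emph{likelihood correspondence} $\cL_\cA$ is the Zariski closure of the image
of $Z(U)$ in $\PP^{n-1} \times \PP^{m-1}$. Its ideal is the \emph{likelihood
ideal} $I(\cA) \subset R[s]$.
\end{definition}

The set $Z(U)$ is stable under scaling $x$ and $s$ separately, and its fibers
over $U$ are nonzero vector spaces because $m>n$. So $I(\cA)$ is simply the
ideal of all polynomials that vanish on $Z(U)$.

\begin{definition}\label{def:module}
The \emph{log-derivation module} $D_{\log}(\cA)$ consists of all $a \in R^m$
such that $\diag(f_1,\dotsc,f_m)\,a + Jb = 0$ for some $b \in R^n$. The
\emph{likelihood module} is $M(\cA) = R^m/D_{\log}(\cA)$. Its symmetric algebra
is $R[s]/I_0$, where $I_0 = \langle\, a^T s : a \in D_{\log}(\cA) \,\rangle$.
Its \emph{Rees algebra} is the symmetric algebra modulo $R$-torsion. This is
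$R[s]/I$, where $I$ is the \emph{Rees ideal}
\[
I \,=\, \{\, g \in R[s] \,:\, cg \in I_0 \text{ for some nonzero } c \in R \,\}.
\]
\end{definition}

Our task is to show $I = I(\cA)$. The equation in Definition~\ref{def:module}
says $a = -L^T b$. Hence every generator $a^T s = -b^T Ls$ of $I_0$ is a
combination of the entries of $Ls$. Conversely, taking $b = -fe_j$ shows that
the entries of $fLs$ lie in $I_0$. So $I_0$ and the entries of $Ls$ generate
the same ideal $\langle Ls \rangle$ of $K[s]$. Clearing denominators gives
\begin{equation}\label{eq:contraction}
I \,=\, R[s] \,\cap\, \langle Ls \rangle .
\end{equation}

We now construct the projection. Choose a nonzero $r \times r$ minor $\Delta$
of $J$, and let $B$ be the corresponding invertible submatrix of $L$. Up to
reordering rows and columns, we define $G \in K^{m \times n}$ and
$P \in K^{m \times m}$ by
\[
L \,=\, \begin{bmatrix} B & * \\ * & * \end{bmatrix}, \qquad
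G \,=\, \begin{bmatrix} B^{-1} & 0 \\ 0 & 0 \end{bmatrix}, \qquad
P \,=\, \mathrm{Id}_m - GL .
\]
The matrix $LG$ fixes the first $r$ columns of $L$, and these span its column
space. Therefore $LGL = L$, and we have
\begin{equation}\label{eq:projection}
LP \,=\, 0 \qquad \text{and} \qquad s - Ps \,=\, G \cdot Ls .
\end{equation}
All these matrices are regular on the open set
$U_\Delta = \{ x \in \CC^n : f(x)\Delta(x) \neq 0\}$.

\begin{lemma}\label{lem:key}
Let $V$ be a nonempty Zariski open subset of $U_\Delta$. For all $g \in R[s]$,
\[
g \in I \quad\Longleftrightarrow\quad
g(x,Ps) = 0 \text{ in } K[s] \quad\Longleftrightarrow\quad
g \text{ vanishes on } Z(V).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:projection}, the substitution $s \mapsto Ps$ sends
$\langle Ls \rangle$ to zero, and $g \equiv g(x,Ps)$ modulo
$\langle Ls \rangle$. So its kernel in $K[s]$ is $\langle Ls \rangle$, and
\eqref{eq:contraction} gives the first equivalence.

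Again by \eqref{eq:projection}, for each $x \in V$ the matrix $P(x)$ maps
$\CC^m$ into $\ker L(x)$ and fixes that kernel pointwise. So $g$ vanishes on
$Z(V)$ if and only if $g(x,Ps)$ vanishes on $V \times \CC^m$. A rational
function that vanishes on a nonempty open set is zero. This gives the second
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $Z(U)$ is the union of the sets $Z(U_\Delta)$, where $\Delta$ runs over
the nonzero $r \times r$ minors of $J$. By Lemma~\ref{lem:key}, each of these
sets has vanishing ideal $I$. Hence so does their union, that is, $I(\cA) = I$.
\end{proof}

The same substitution yields primality and a saturation formula.

\begin{corollary}\label{cor:prime}
The Rees algebra of $M(\cA)$ is isomorphic to the $R$-subalgebra of $K[s]$
generated by the entries of $Ps$. In particular, $I(\cA)$ is prime. If
$g \in I(\cA)$ is homogeneous of degree $d$ in $s$, then $(f\Delta)^d g \in I_0$.
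Hence $I(\cA) = I_0 : (f\Delta)^\infty$.
\end{corollary}

\begin{proof}
The ideal $I(\cA) = I$ is the kernel of the map $g \mapsto g(x,Ps)$ from $R[s]$
to the domain $K[s]$. This proves the first two claims. Put $p = f\Delta$. By
Cramer's rule, $\Delta G$ has entries in $R$. Thus $ps - pPs = (\Delta G)(fLs)$
has entries in $I_0$, and
\[
p^d g \,=\, g(x,ps) \,\equiv\, g(x,pPs) \,=\, p^d g(x,Ps) \,=\, 0
\quad \text{modulo } I_0 .
\]
This shows $I \subseteq I_0 : p^\infty$. The other inclusion holds by the
definition of $I$.
\end{proof}

\begin{example}[Toric models]
Let $\cA = \{x_1,\dotsc,x_n,h\}$. The first $n$ rows of $J$ give $\Delta = 1$.
Writing $t = -s_{n+1}/h$, we find
\[
Ps \,=\, t \cdot \Bigl( x_1 \frac{\partial h}{\partial x_1},\, \dotsc,\,
x_n \frac{\partial h}{\partial x_n},\, -h \Bigr)^{\! T}.
\]
By Euler's relation, $R[s]/I(\cA)$ is the usual Rees algebra of the ideal
generated by the $x_j\, \partial h/\partial x_j$. For the plane cubic
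$h = x_1^3 + x_2^3 + x_1x_2x_3$, the substitution sends $s_1-s_3$, $s_2-s_3$
and $s_3$ to $3x_1^3t$, $3x_2^3t$ and $x_1x_2x_3t$. We read off that
\[
9x_1x_2\, s_3^2 \,-\, x_3^2\,(s_1-s_3)(s_2-s_3) \,\in\, I(\cA).
\]
Modulo $s_1+s_2+s_3+3s_4$, this is the extra generator in
\cite[Example~2.8]{KKMSW}.
\end{example}

\section{Smooth points and branch points}
\label{sec:branch}

We turn to the other definition of the likelihood correspondence. Let $X$ be
the closure of the image of $F = (f_1,\dotsc,f_m) : \CC^n \to \CC^m$, and let
$X_{\rm reg}$ be its smooth locus. In \cite[Definition~2.3]{KKMSW}, the role of
$U$ is played by the nonempty open set
\[
W \,=\, \{\, x \in \CC^n \,:\, f(x) \neq 0,\ F(x) \in X_{\rm reg} \,\}.
\]
Let $\cL'_\cA \subset \PP^{n-1} \times \PP^{m-1}$ be the resulting variety.
As before, its ideal $I'(\cA)$ consists of the polynomials that vanish on
$Z(W)$.

\begin{theorem}\label{thm:smooth}
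The ring $R[s]/I'(\cA)$ is the Rees algebra of $M(\cA)$ if and only if
$\cL'_\cA$ is irreducible. In that case $I'(\cA) = I(\cA)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} to $V = W \cap U_\Delta$. The set $Z(V)$ has
vanishing ideal $I$, and $\Delta$ vanishes on the rest of $Z(W)$. Hence
\[
\Delta \cdot I \,\subseteq\, I'(\cA) \,\subseteq\, I .
\]
Moreover, $\Delta \notin I'(\cA)$ because $Z(V)$ is nonempty. So, if $I'(\cA)$
is prime, then $I'(\cA) = I = I(\cA)$. If it is not prime, then $R[s]/I'(\cA)$
is not a domain, whereas the Rees algebra is one by Corollary~\ref{cor:prime}.
\end{proof}

The inclusion $I'(\cA) \subseteq I(\cA)$ is an equality whenever
$W \subseteq U$. This is the case for hyperplane arrangements, and for
arrangements that contain the $n$ coordinate hyperplanes, since there $J$ has
constant rank. In general, $F$ may branch over smooth points of $X$. That
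singularities of a parametrization can produce extraneous critical points was
observed in \cite[Section~7]{HKS}, and the informal description in
\cite[Section~1]{KSSW} asks for non-branching critical points. The following
example shows that the condition $F(x) \in X_{\rm reg}$ does not suffice to
remove the extraneous ones. In particular, the irreducibility asserted in
\cite[Lemma~2.4]{KKMSW} holds for $\cL_\cA$ but not always for $\cL'_\cA$.

\begin{example}[$n=3$, $m=4$]\label{ex:branch}
Let $\cA = \{x_1,\, x_2,\, x_1+x_2,\, q\}$, where $q = x_1x_2 + x_3^2$. These
are three lines and a smooth conic in $\PP^2$. Here $X$ is a hyperplane in
$\CC^4$, so $W = \{f \neq 0\}$. The entries of $Ls$ are
\[
\frac{s_1}{x_1} + \frac{s_3}{x_1+x_2} + \frac{x_2 s_4}{q}, \qquad
\frac{s_2}{x_2} + \frac{s_3}{x_1+x_2} + \frac{x_1 s_4}{q}, \qquad
\frac{2x_3 s_4}{q}.
\]
The last entry and \eqref{eq:contraction} show that $s_4$ lies in the Rees
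ideal. However, all three entries vanish at $x = (1,1,0) \in W$ and
$s = (1,1,0,-1)$, so $s_4 \notin I'(\cA)$. By Theorem~\ref{thm:smooth}, the
variety $\cL'_\cA$ is reducible, and $R[s]/I'(\cA)$ is not the Rees algebra
of~$M(\cA)$.
\end{example}

\end{document}
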